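\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\title{Sharp Gagliardo-Nirenberg-Sobolev inequalities\\ for Grushin spaces, and traces with mixed norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{coro}[thrm]{Corollary}
\newtheorem{lemm}[thrm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tp}{{\tilde p}}
\newcommand{\tq}{{\tilde q}}

\begin{document}

\maketitle

\begin{abstract}
For every $\alpha>0$, we find the best constant and all the extremal functions of the $L^p$ Sobolev inequality for the Grushin gradient $(\nabla_x,|x|^\alpha\nabla_y)$ on $\R^k\times\R^d$, $k\geq2$, at the exponent $p=1+1/\alpha$. No symmetry is assumed. The inequality belongs to a family of sharp Gagliardo-Nirenberg inequalities, which also contains a Hardy-Sobolev-Maz'ya inequality. The proof rests on a form of the sharp trace inequality that holds on a single slice.
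\end{abstract}

\section{Introduction and main results}

For $1<p<n$, the best constant in the Euclidean Sobolev inequality
\[
\|u\|_{L^{pn/(n-p)}(\R^n)}\leq C\|\nabla u\|_{L^p(\R^n)}
\]
has been known since the work of Aubin \cite{aubin} and Talenti \cite{talenti}. Del Pino and Dolbeault \cite{DD} placed it in a family of sharp Gagliardo-Nirenberg inequalities. The whole family can be obtained from optimal transport \cite{CNV}, or from the Brunn-Minkowski theory \cite{BL,BCFGG}.

Much less is known when the gradient degenerates. The basic model is the Baouendi-Grushin gradient
\[
\nabla_\alpha u=(\nabla_xu,\,|x|^\alpha\nabla_yu),\qquad (x,y)\in\R^k\times\R^d,
\]
where $\alpha>0$ and $|\cdot|$ is the Euclidean norm. The role of the dimension is played by $Q=k+(1+\alpha)d$, and for $1\leq p<Q$ one has \cite{FGW}
\begin{equation}\label{eq:grushin}
S\,\|u\|_{L^{pQ/(Q-p)}(\R^{k+d})}\leq\|\nabla_\alpha u\|_{L^p(\R^{k+d})}.
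\end{equation}
The search for the best constant $S$ has concentrated on two exponents. For $p=1$ it is an isoperimetric problem, see \cite{MM04,FM}. For $p=2$ there is a conformal structure. When moreover $\alpha=1$, the problem is a close relative of the one solved by Jerison and Lee \cite{JL} on the Heisenberg group, and Beckner \cite{beckner} computed $S$ for $d=1$ and $k=1,2$. Further results for $p=2$, several of them restricted to functions that are radial in $x$, are in \cite{GV,monti,MM06,CFMS,DSWZ}. We are not aware of any case with $p\neq1,2$ in which $S$ has been computed.

There are two obstacles. Conformal invariance is lost when $p\neq2$. Also, the coefficient $|x|^\alpha$ increases with $|x|$, so that the usual P\'olya-Szeg\H{o} principle does not reduce the problem to functions that are radial in $x$.

Our starting point is a seemingly unrelated result. Extending the sharp trace inequalities of Escobar \cite{escobar} and Nazaret \cite{nazaret}, and their Gagliardo-Nirenberg version \cite{BCFGG}, Zugmeyer \cite{zugmeyer} proved sharp trace Gagliardo-Nirenberg inequalities on convex cones; see \cite{ZZZ,OS} for recent work on their extremal functions and on weighted versions. On the half-space they read
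\begin{equation}\label{eq:trace}
\|u\|_{L^q(\partial\R^n_+)}\leq C\|\nabla u\|_{L^p(\R^n_+)}^\theta\|u\|_{L^q(\R^n_+)}^{1-\theta},\qquad q=p\frac{a-1}{a-p},\quad a\geq n>p.
\end{equation}
We show that the mechanism behind \eqref{eq:trace} already gives a sharp inequality on each hyperplane parallel to the boundary. It can therefore be applied to each slice $\{x\}\times\R^d$ of a Grushin space. This removes the variable $y$, at the price of lowering the exponent $p$, and leaves a problem on $\R^k$ which \emph{can} be symmetrized.

To state the result, let $k\geq2$, $d\geq1$, $p>1$ and $0\leq\alpha\leq1/(p-1)$. Set
\[
\ell=\alpha(p-1)-1\in[-1,0],\qquad m=\frac{k+\ell}{1+\alpha}>0,\qquad N=d+m+1 .
\]
Given $a\geq N$ with $a>p$, set
\begin{equation}\label{eq:param}
q=p\frac{a-1}{a-p},\qquad b=\frac{a-p}{p-1},\qquad \kappa=a-d+b,\qquad\nu=a-N+b,\qquad\theta=\frac b\nu,
\end{equation}
\begin{equation}\label{eq:Lambda}
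\Lambda=\frac{2\pi^{(k+d)/2}(1+\alpha)^m\,\Gamma(\frac\kappa2)\,\Gamma(m+1)\,\Gamma(\nu)}{\Gamma(\frac k2)\,\Gamma(\frac{\kappa+d}2)\,\Gamma(\kappa)},
\end{equation}
and consider the following integrals over $\R^k\times\R^d$:
\[
M(u)=\int|x|^\ell|u|^q,\qquad E(u)=\int|\nabla_\alpha u|^p,\qquad V(u)=\int|x|^{\alpha p}|u|^q .
\]
A real function $u\in W^{1,1}_{\rm loc}((\R^k\setminus\{0\})\times\R^d)$ is \emph{admissible} if $M(u)$ and $E(u)$ are finite and, in case $a>N$, so is $V(u)$. If $a=N$, then $\theta=1$, and all terms containing $V$ are to be omitted.

\begin{thrm}[Sharp Gagliardo-Nirenberg inequality]\label{th:GN}
Under the above assumptions, every admissible function $u$ satisfies
\begin{equation}\label{eq:GN}
M(u)^{1/q}\leq D\,E(u)^{\theta/p}\,V(u)^{(1-\theta)/q},\qquad D=\Big(\frac{\nu}{k+\ell}\Big)^{1/q}b^{-\theta}\Lambda^{\theta/q-\theta/p}.
\end{equation}
Equality holds if and only if, for some $c\in\R$, $\lambda>0$ and $y_0\in\R^d$,
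\begin{equation}\label{eq:extremal}
u(x,y)=c\left(\Big(\lambda+\frac{|x|^{1+\alpha}}{1+\alpha}\Big)^2+|y-y_0|^2\right)^{-b/2}.
\end{equation}
The constant $D$ is also the best one on $C_c^\infty(\R^{k+d})$.
\end{thrm}

For $a=N$ and $\alpha=1/(p-1)$ the weights disappear. In that case $N-p=(Q-p)/(1+\alpha)$, and we obtain our main result.

\begin{coro}[Sharp Grushin-Sobolev inequality]\label{co:sob}
Let $k\geq2$, $d\geq1$, $\alpha>0$, and assume that $p=1+1/\alpha<Q$. Let $q=pQ/(Q-p)$. The best constant in \eqref{eq:grushin} is
\[
S=k^{\frac1q}\Big(\frac{Q-p}{p}\Big)^{1-\frac1q}
\left(\frac{2\pi^{\frac{k+d}2}(1+\alpha)^{\frac k{1+\alpha}}\,\Gamma(\frac{Q-d}2)\,\Gamma(1+\frac k{1+\alpha})\,\Gamma(\frac{Q-p}p)}{\Gamma(\frac k2)\,\Gamma(\frac Q2)\,\Gamma(Q-d)}\right)^{\frac1Q},
\]
and the extremal functions are exactly the functions \eqref{eq:extremal} with $b=(Q-p)/p$.
\end{coro}

For $\alpha=1$ these are the Jerison-Lee profiles. If also $k=2$ and $d=1$, then $S^2=\sqrt2\,\pi$, which is Beckner's constant in our normalization. The other endpoint, $\alpha=0$, is Euclidean.

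\begin{coro}[Sharp Hardy-Sobolev-Maz'ya inequality]\label{co:HSM}
Let $k\geq2$, $d\geq1$, $1<p<n=k+d$ and $q=p(n-1)/(n-p)$. The quotient
\[
\Big(\int_{\R^n}\frac{|u|^q}{|x|}\Big)^{1/q}\Big/\,\|\nabla u\|_{L^p(\R^n)}
\]
is maximal exactly for $u=c\big((\lambda+|x|)^2+|y-y_0|^2\big)^{-\frac{n-p}{2(p-1)}}$, with $c\neq0$, $\lambda>0$, $y_0\in\R^d$.
\end{coro}

This statement is largely known. It was conjectured by Alvino, Ferone and Trombetti \cite{AFT}, and proved by classifying solutions of the Euler-Lagrange equation, for $p=2$ in \cite{MFS} and for $k\geq3$ by Lin and Ma \cite{LM}. Our proof is different and includes $k=2$.

The slice inequality also gives sharp trace inequalities in which the gradient has different integrability in the normal and tangential variables. We write $\sigma'=\sigma/(\sigma-1)$ for conjugate exponents.

\begin{thrm}[Sharp trace inequality with mixed norms]\label{th:mixed}
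Let $d\geq1$ and $1<p,\sigma<\infty$. Assume that the exponent $q$ defined by $\frac1q=\frac1p-\frac1{d\sigma'}$ satisfies $\sigma<q<\infty$. Set $b=p/(q-p)$ and $I=\int_{\R^d}(1+|y|^2)^{-d\sigma'/2}\dd y$. Then, for every $u\in C_c^\infty([0,\infty)\times\R^d)$,
\begin{equation}\label{eq:mixed}
\big(b\,I^{1/d}\big)^{1/\sigma'}\|u(0,\cdot)\|_{L^q(\R^d)}\leq\Big(\int_0^\infty\|\nabla_{t,y}u(t,\cdot)\|_{L^p(\R^d)}^\sigma\dd t\Big)^{1/\sigma}.
\end{equation}
The constant is sharp, and equality holds for $u=((1+t)^2+|y|^2)^{-b/2}$.
\end{thrm}

The case $\sigma=p$ is Nazaret's inequality for the Euclidean norm.

Let us be clear about what is left open. For a given $\alpha$, Corollary \ref{co:sob} concerns one exponent $p$, and we do not determine $S$ for the others. The case $k=1$ is not covered, because the isoperimetric inequality that we use can fail on the line. Finally, we do not know the largest $\alpha$ for which Theorem \ref{th:GN} holds. Some bound is necessary: for $p=2$, $d=1$, $k\geq4$, $a=N$ and $\alpha$ large, $q$ exceeds the Sobolev exponent of $\R^{k+1}$, so that \eqref{eq:GN} fails with any constant.

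In section \ref{se:gen} we prove the slice inequality, and a companion inequality on the half-line. Section \ref{se:sharp} contains the proofs of the two theorems. Technical points about weak derivatives and symmetrization are gathered in appendix \ref{se:adm}.

\section{Generalities}\label{se:gen}

In this section $a>p>1$ are arbitrary, $q$ and $b$ are given by \eqref{eq:param}, and $r=pa/(a-p)$. We will often use the identities
\begin{equation}\label{eq:id}
r=(q-1)p',\qquad q=r\Big(1-\frac1a\Big),\qquad bq=p(b+1)=p'(a-1)=a+b,\qquad br=bq+p'.
\end{equation}
Young's inequality, applied to $|\xi|/b$ and $w^{q-1}|Z|$, shows that for $w\geq0$ and vectors $\xi,Z$,
\begin{equation}\label{eq:young}
-q\,w^{q-1}\,\xi\cdot Z\leq(b+1)b^{-p}|\xi|^p+(a-1)\,w^r|Z|^{p'},
\end{equation}
with equality if and only if $\xi=-b\,w^{r/p}|Z|^{p'-2}Z$.

\subsection{A transport inequality}

Assume that $a>d$. If $w\in L^q(\R^d)$ and $\nabla w\in L^p(\R^d)$, then $w\in L^r(\R^d)$ by the non-sharp Gagliardo-Nirenberg inequality. Indeed $r>q$, and $r<pd/(d-p)$ if $p<d$.

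We recall the Brenier-McCann theorem \cite{mccann95,mccann97}. Given two nonnegative densities $\rho_0,\rho_1$ on $\R^d$ with the same finite positive mass, there is a convex function $\varphi$ whose gradient pushes $\rho_0$ onto $\rho_1$. Moreover $\rho_0=\rho_1(\nabla\varphi)\det D_A^2\varphi$ almost everywhere on $\{\rho_0>0\}$, where $D^2_A\varphi$ is the absolutely continuous part of the Hessian. The next lemma, including the argument for equality, is essentially due to Cordero-Erausquin, Nazaret and Villani \cite{CNV}.

\begin{lemm}\label{le:transport}
Let $w\geq0$ be nonzero, with $w\in L^q(\R^d)$ and $\nabla w\in L^p(\R^d)$. Let $h>0$ satisfy $\int h^r=\int w^r$ and $\int h^r|y|^{p'}<\infty$, and let $T=\nabla\varphi$ push $w^r$ onto $h^r$. Then
\[
a\int h^q\leq(a-d)\int w^q-q\int w^{q-1}\nabla w\cdot T .
\]
If equality holds, and if $|\nabla w|\leq Cw^{r/p}(1+|T|)^{p'-1}$ almost everywhere on $\{w>0\}$, then there is $y_0$ such that $w=h(\cdot-y_0)$ and $T(y)=y-y_0$.
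\end{lemm}

\begin{proof}
By \eqref{eq:id} and the arithmetic-geometric mean inequality,
\[
a\int h^q=a\int h(T)^{-r/a}w^r=a\int w^q(\det D_A^2\varphi)^{1/a}\leq\int w^q(a-d+\Delta_A\varphi).
\]
As $a>d$, equality forces $D^2_A\varphi=\mathrm{Id}$ almost everywhere on $\{w>0\}$. Let $O$ be the interior of the domain of $\varphi$. It is convex, and $w=0$ almost everywhere outside $O$. H\"older's inequality gives $w^q\in W^{1,1}(\R^d)$ and $|\nabla w^q||T|\in L^1(O)$. The inequality follows by integrating by parts with Lemma \ref{le:ibp}.

Under the two additional hypotheses, the functions $\max(w,\eps)^{1-r/p}$ are locally Lipschitz in $O$, uniformly in $\eps>0$, because $T$ is locally bounded there. They are uniformly bounded on a set of positive measure, hence on each compact subset of $O$. Since $r>p$, the function $w$ is locally bounded away from zero in $O$. By Lemma \ref{le:ibp}, the Hessian of $\varphi$ has no singular part in $O$, so it equals the identity. Thus $T$ is a translation on $O$, and the conclusion follows.
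\end{proof}

\subsection{A sharp inequality on one slice}

Still assuming $a>d$, we define the reduced exponents
\begin{equation}\label{eq:reduced}
\tp=\frac{\kappa}{b+1}<p,\qquad\tq=\frac\kappa b>1,\qquad\text{where }\ \kappa=a-d+b=bq-d .
\end{equation}
For $\eta>0$, let
\[
h_\eta(y)=(\eta^2+|y|^2)^{-b/2},\qquad I=\int_{\R^d}h_1^q=\pi^{d/2}\frac{\Gamma(\frac\kappa2)}{\Gamma(\frac{\kappa+d}2)},
\]
so that $\int h_\eta^q=I\eta^{-\kappa}$. In the following statement, $w$ should be thought of as the restriction of a function to a slice, and $v$ as the size of its derivative across the slice. No relation between them is assumed.

\begin{prop}[Slice inequality]\label{pr:slice}
Let $v,w\geq0$, with $w\in L^q(\R^d)$ and $v,\nabla w\in L^p(\R^d)$. Set
\[
B=\int w^q,\qquad J=q\int w^{q-1}v,\qquad e=\int\big(v^2+|\nabla w|^2\big)^{p/2}.
\]
Then
\begin{equation}\label{eq:slice}
\frac J{\kappa I}\leq\Big(\frac BI\Big)^{1-1/\tq}\Big(\frac e{b^pI}\Big)^{1/\tp}.
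\end{equation}
If $w\neq0$, equality holds if and only if, for some $c,\eta>0$ and $y_0\in\R^d$,
\begin{equation}\label{eq:slice_eq}
w=c\,h_\eta(\cdot-y_0),\qquad v=-c\,\partial_\eta h_\eta(\cdot-y_0).
\end{equation}
\end{prop}

\begin{proof}
If $w\neq0$, the right-hand side of \eqref{eq:slice} is positive, so we may assume that $J>0$. The change $(w,v)\mapsto(cw(t\,\cdot),\,ct\,v(t\,\cdot))$ multiplies $B$, $J$ and $e$ by $c^qt^{-d}$, $c^qt^{1-d}$ and $c^pt^{p-d}$. It preserves \eqref{eq:slice}, because
\[
\frac q\tq=\frac p\tp,\qquad\frac d\tq+\frac{p-d}\tp=1,
\]
and it preserves the family \eqref{eq:slice_eq}. We may thus assume that $B=I$ and $J=\kappa I$, and we have to prove that $e\geq b^pI$.

Since $br>d$, there is a unique $\eta>0$ with $\int h_\eta^r=\int w^r$. Let $T$ be the map of Lemma \ref{le:transport} for $h=h_\eta$. As in Nazaret's argument \cite{nazaret}, we add a constant normal vector to it, and set $Z=(\eta,T)\in\R^{1+d}$. By \eqref{eq:id},
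\[
\int w^r|Z|^{p'}=\int h_\eta^r\,(\eta^2+|y|^2)^{p'/2}=\int h_\eta^q=I\eta^{-\kappa}.
\]
Now add $\eta J$ to both sides of the inequality of Lemma \ref{le:transport}, and use \eqref{eq:young} with $\xi=(-v,\nabla w)$:
\begin{align*}
aI\eta^{-\kappa}+\eta J&\leq(a-d)B-q\int w^{q-1}\xi\cdot Z\\
&\leq(a-d)B+(b+1)b^{-p}e+(a-1)I\eta^{-\kappa}.
\end{align*}
With our normalization, this reads
\[
\eta^{-\kappa}+\kappa\eta\leq a-d+(b+1)\frac e{b^pI}.
\]
The left-hand side is at least $1+\kappa=(a-d)+(b+1)$, with equality only for $\eta=1$. Hence $e\geq b^pI$.

If $e=b^pI$, then $\eta=1$, and there is equality in Lemma \ref{le:transport} and in \eqref{eq:young}. The latter gives $\xi=-bw^{r/p}|Z|^{p'-2}Z$, and in particular the gradient bound required in Lemma \ref{le:transport}. Therefore $w=h_1(\cdot-y_0)$ and $Z=(1,y-y_0)$. Since $br/p=b+p'$, we also get $v=b|Z|^{-b-2}$. This is \eqref{eq:slice_eq} with $c=\eta=1$. Conversely, this pair has $B=I$, $J=\kappa I$ and $e=b^pI$.
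\end{proof}

\subsection{The half-line}

The next lemma is a one-dimensional, weighted form of \eqref{eq:trace}, in which the measure $ms^{m-1}\dd s$ takes the place of the boundary. The weight is handled in the usual way, see for instance \cite{nguyen}.

\begin{lemm}\label{le:line}
Let $m>0$, $a\geq m+1$ and $\nu=a-m-1+b$. Let $F:(0,\infty)\to[0,\infty)$ be nonincreasing and locally absolutely continuous, with limit $0$ at infinity. Denote by $\mathsf M$, $\mathsf V$, $\mathsf E$ the integrals
\[
\int_0^\infty s^{m-1}F^q,\qquad\int_0^\infty s^mF^q,\qquad\int_0^\infty s^m|F'|^p,
\]
each divided by its value for $F_0(s)=(1+s)^{-b}$. Then
\[
(1+\nu)\,\mathsf M^{\nu/(1+\nu)}\leq(a-m-1)\,\mathsf V+(b+1)\,\mathsf E,
\]
the term with $\mathsf V$ being omitted if $a=m+1$.
\end{lemm}

\begin{proof}
As $bq=m+1+\nu$, the three integrals for $F_0$ are equal to
\begin{equation}\label{eq:beta}
\frac\nu mK,\qquad K,\qquad b^pK,\qquad\text{where }\ K=\frac{\Gamma(m+1)\Gamma(\nu)}{\Gamma(m+1+\nu)}.
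\end{equation}
Replacing $F$ by $\min((F-1/j)_+,j)$ and letting $j\to\infty$, we may assume that $F$ is bounded, positive on some interval $(0,L)$, and zero on $[L,\infty)$.

Choose $\eta>0$ so that $G(s)=(\eta+s)^{-b}$ satisfies $\int s^mG^r=\int s^mF^r$. Let $T:(0,L)\to(0,\infty)$ be the increasing $C^1$ bijection with $T^mG(T)^rT'=s^mF^r$. Set $H=\int s^mG^q=K\eta^{-\nu}$. The weighted arithmetic-geometric mean inequality gives
\[
aH=a\int_0^Ls^mF^q\big(T'\,(T/s)^m\big)^{1/a}\leq(a-m-1)K\,\mathsf V+\int_0^LF^q\,(s^mT)'.
\]
We add $\eta\nu K\mathsf M=\int F^q(\eta s^m)'$ to both sides. By Tonelli's theorem and \eqref{eq:young},
\[
\int_0^LF^q\big(s^m(\eta+T)\big)'=-q\int_0^Ls^mF^{q-1}F'\,(\eta+T)\leq(b+1)K\,\mathsf E+(a-1)H,
\]
since $\int s^mF^r(\eta+T)^{p'}=\int s^mG^r(\eta+s)^{p'}=H$. Altogether,
\[
\eta^{-\nu}+\nu\eta\,\mathsf M\leq(a-m-1)\mathsf V+(b+1)\mathsf E.
\]
The minimum of the left-hand side over $\eta>0$ is $(1+\nu)\mathsf M^{\nu/(1+\nu)}$.
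\end{proof}

\section{Sharp Gagliardo-Nirenberg-Sobolev inequalities}\label{se:sharp}

In the first three subsections, the assumptions are those of Theorem \ref{th:GN}.

\subsection{Reduction to the variable \texorpdfstring{$x$}{x}}

Set $\tilde a=a-d\geq m+1$. From \eqref{eq:reduced} we get
\begin{equation}\label{eq:same}
\tp-1=\frac{\tilde a-1}{b+1}>0,\qquad\frac{\tilde a-\tp}{\tp-1}=b,\qquad\tp\,\frac{\tilde a-1}{\tilde a-\tp}=\tq,\qquad\tilde a-m-1+b=\nu .
\end{equation}
Thus Lemma \ref{le:line} applies to the pair $(\tilde a,\tp)$, with $\tq$ in place of $q$ and with \emph{the same} $b$ and $\nu$. This is why nothing is lost in the reduction. We also set
\[
\beta=\frac{\alpha(p-\tp)}{\tp}\geq0 .
\]

\begin{prop}\label{pr:reduction}
Let $u\geq0$ be admissible, and let
\[
f(x)=\Big(\frac1I\int_{\R^d}u(x,y)^q\dd y\Big)^{1/\tq}.
\]
Then $f\in W^{1,1}_{\rm loc}(\R^k\setminus\{0\})$ and, for almost every $x$,
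\begin{equation}\label{eq:reduction}
\int_{\R^d}|\nabla_\alpha u|^p\dd y\geq b^{p-\tp}I\,|x|^{\beta\tp}|\nabla f(x)|^\tp .
\end{equation}
At almost every $x$ where $f(x)>0$ and equality holds, there are $c,\eta>0$, $y_0\in\R^d$ and a unit vector $\omega\in\R^k$, all depending on $x$, such that
\begin{equation}\label{eq:structure}
u(x,\cdot)=c\,h_\eta(\cdot-y_0),\qquad\nabla_xu(x,\cdot)=c\,|x|^\alpha\,\partial_\eta h_\eta(\cdot-y_0)\,\omega,\qquad|\nabla f|=\frac{b|x|^\alpha f}{\eta}.
\end{equation}
\end{prop}

\begin{proof}
For almost every $x$, Proposition \ref{pr:slice} applies to $w=u(x,\cdot)$ and $v=|x|^{-\alpha}|\nabla_xu(x,\cdot)|$. For this pair, $B=If^\tq$ and $e=|x|^{-\alpha p}\int|\nabla_\alpha u|^p\dd y$. By Lemma \ref{le:regularity}, $f$ is weakly differentiable, $\nabla f=0$ on $\{f=0\}$, and elsewhere
\begin{equation}\label{eq:gradient}
\nabla f=\frac{q}{\tq I}\,f^{1-\tq}\int_{\R^d}u^{q-1}\nabla_xu\dd y .
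\end{equation}
Since $\kappa=b\tq$, the triangle inequality and \eqref{eq:slice} give
\begin{equation}\label{eq:gradient_bound}
|\nabla f|\leq b|x|^\alpha\,\frac J{\kappa I}\Big(\frac BI\Big)^{1/\tq-1}\leq b|x|^\alpha\Big(\frac e{b^pI}\Big)^{1/\tp},
\end{equation}
which is \eqref{eq:reduction}. Equality in the second step gives \eqref{eq:slice_eq}, and then $J=\kappa B/\eta$. Equality in the first step means that the direction of $\nabla_xu(x,y)$ does not depend on $y$. This proves \eqref{eq:structure}.
\end{proof}

\subsection{Grushin spaces}\label{se:grushin}

We now symmetrize $f$. The geometric input is the following known isoperimetric inequality. It is due to Betta, Brock, Mercaldo and Posteraro \cite{BBMP} for $\beta\geq1$. The whole range is the case of unweighted volume in \cite[Theorem 1.1]{ABCMP}; see also \cite{DHHT}.

\begin{thrm}[\cite{ABCMP}]\label{th:iso}
Let $k\geq2$ and $\beta\geq0$. If $A\subset\R^k$ is a smooth bounded open set and $A^*$ is the ball centred at the origin with the same Lebesgue measure, then
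\[
\int_{\partial A}|x|^\beta\dd\mathcal H^{k-1}\geq\int_{\partial A^*}|x|^\beta\dd\mathcal H^{k-1}.
\]
\end{thrm}

Write $s=|x|^{1+\alpha}/(1+\alpha)$, so that $|\nabla s|=|x|^\alpha$. Since $k+\ell=(1+\alpha)m$ and $k+\alpha p=(1+\alpha)(m+1)$, polar coordinates give, for $\psi\geq0$,
\begin{equation}\label{eq:polar}
\int_{\R^k}|x|^\ell\psi(s)\dd x=\frac{\gamma}{1+\alpha}\int_0^\infty s^{m-1}\psi,\qquad\int_{\R^k}|x|^{\alpha p}\psi(s)\dd x=\gamma\int_0^\infty s^m\psi,
\end{equation}
where $\gamma=2\pi^{k/2}(1+\alpha)^m/\Gamma(k/2)$.

Let $U_\lambda(x,y)=h_{\lambda+s}(y)$, which is the function \eqref{eq:extremal} with $c=1$ and $y_0=0$. It satisfies $|\nabla_\alpha U_\lambda|^p=b^p|x|^{\alpha p}U_\lambda^q$ and $\int U_\lambda^q\dd y=I(\lambda+s)^{-\kappa}$. Note that $\kappa=m+1+\nu$ and $\Lambda=\gamma IK$. By \eqref{eq:beta} and \eqref{eq:polar},
\begin{equation}\label{eq:values}
M(U_\lambda)=\frac{\nu\Lambda}{k+\ell}\lambda^{-\nu-1},\qquad V(U_\lambda)=\Lambda\lambda^{-\nu},\qquad E(U_\lambda)=b^p\Lambda\lambda^{-\nu}.
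\end{equation}

Now let $u\neq0$ be admissible. Replacing $u$ by $|u|$, we may assume that $u\geq0$. Let $\overline M$, $\overline V$, $\overline E$ be $M(u)$, $V(u)$, $E(u)$ divided by their values at $U_1$. By Lemma \ref{le:finite}, the sets $\{f>t\}$, $t>0$, have finite measure, so that $f$ has a symmetric decreasing rearrangement $f^*$. We write $f^*(x)=F(s)$. Since $\ell\leq0\leq\alpha p$, the layer cake formula gives
\begin{equation}\label{eq:HL}
\int|x|^\ell f^\tq\leq\int|x|^\ell(f^*)^\tq,\qquad\int|x|^{\alpha p}f^\tq\geq\int|x|^{\alpha p}(f^*)^\tq .
\end{equation}
By Theorem \ref{th:iso}, in the form of Lemma \ref{le:PS}, $F$ is locally absolutely continuous and
\begin{equation}\label{eq:PS}
\int|x|^{\beta\tp}|\nabla f|^\tp\geq\int|x|^{\beta\tp}|\nabla f^*|^\tp=\int|x|^{\alpha p}|F'(s)|^\tp\dd x .
\end{equation}
Let $\mathsf M,\mathsf V,\mathsf E$ be the quantities attached to $F$ by Lemma \ref{le:line} for the pair $(\tilde a,\tp)$. Together with \eqref{eq:reduction} and \eqref{eq:polar}, the last two displays say that $\overline M\leq\mathsf M$, $\overline V\geq\mathsf V$ and $\overline E\geq\mathsf E$. Therefore
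\begin{equation}\label{eq:additive}
(1+\nu)\,\overline M^{\,\nu/(1+\nu)}\leq(a-N)\overline V+(b+1)\overline E .
\end{equation}
We claim that
\begin{equation}\label{eq:product}
\overline M^{\,\nu}\leq\overline V^{\,a-N}\,\overline E^{\,b+1}.
\end{equation}
As $1+\nu=(a-N)+(b+1)$, this is the same as \eqref{eq:additive} when $a=N$, or when $\overline V=\overline E$. If $a>N$, we can arrange that $\overline V=\overline E$ by multiplying $u$ by a constant, because $q\neq p$. Both sides of \eqref{eq:product} are homogeneous of degree $q\nu$, so the claim follows.

Raising \eqref{eq:product} to the power $1/(q\nu)$ and inserting \eqref{eq:values}, we obtain \eqref{eq:GN}. By \eqref{eq:values}, each $U_\lambda$ gives equality, and hence so do all the functions \eqref{eq:extremal}. The functions $(U_1-\eps)_+$ are Lipschitz with compact support. Mollifying them and letting $\eps\to0$ shows that $D$ is the best constant on $C_c^\infty(\R^{k+d})$.

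\subsection{Extremal functions}

Let $u\geq0$ be a nonzero admissible function with equality in \eqref{eq:GN}. After the normalization above, there is equality in \eqref{eq:additive}. Hence there is equality in the first inequality of \eqref{eq:HL}, in \eqref{eq:PS}, and in \eqref{eq:reduction} for almost every $x$. So almost every slice $u(x,\cdot)$ either vanishes or satisfies \eqref{eq:structure}.

\medskip
\textbf{1.} We show that almost no slice vanishes, and that $c$ and $y_0$ do not depend on $x$. On a nonzero slice, set $g=u^{-2/b}$ and $C=c^{-2/b}$. Then \eqref{eq:structure} reads
\begin{equation}\label{eq:quadratic}
g(x,y)=C\big(\eta^2+|y-y_0|^2\big),\qquad-\tfrac2b\,u^{-1-2/b}\,\nabla_xu=2C\eta|x|^\alpha\omega .
\end{equation}
The last expression does not depend on $y$.

By Fubini's theorem, we can choose $y_1,\dots,y_{d+2}\in\R^d$ such that each $u_j=u(\cdot,y_j)$ belongs to $W^{1,1}_{\rm loc}(\R^k\setminus\{0\})$, with gradient $\nabla_xu(\cdot,y_j)$, and such that the above description of $u$ holds at $(x,y_j)$ for almost every $x$. We can also require the vectors $(|y_j|^2,y_j,1)$ to be linearly independent. Then the differences between the numbers $g_j=g(x,y_j)$ determine $C$ and $y_0$.

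On almost every line parallel to a coordinate axis of $\R^k$, the $u_j$ are locally absolutely continuous. Suppose that the slices over such a line do not almost all vanish, and take a maximal open interval of the line on which all the $u_j$ are positive. By \eqref{eq:quadratic}, the $g_j$ have the same derivative on this interval, so $C$ and $y_0$ are constant on it. Moreover $C\eta^2\leq g_j$, so that
\[
|g_j'|\leq2|x|^\alpha\sqrt{Cg_j}.
\]
Thus no $g_j$ can blow up, and the interval is the whole line.

Set $(c,y_0)=(0,0)$ on vanishing slices. We have shown that $(c,y_0)$ is essentially constant on almost every line parallel to an axis. It is therefore essentially constant on $\R^k$, and $c>0$ because $u\neq0$. Multiplying $u$ by a constant and translating in $y$, we get from \eqref{eq:structure} that, almost everywhere,
\begin{equation}\label{eq:eikonal}
u(x,y)=h_{\eta(x)}(y),\qquad f=\eta^{-b}>0,\qquad|\nabla f|=b\,|x|^\alpha f^{1+1/b}.
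\end{equation}

\textbf{2.} We show that $f=f^*$. If $\alpha=0$, then $\ell=-1$. Among sets of given measure, only the centred ball maximizes the integral of $|x|^{-1}$, so equality in \eqref{eq:HL} gives $f=f^*$.

If $\alpha>0$, we use equality in \eqref{eq:PS}. By Lemma \ref{le:PS}, $|x|^\beta|\nabla f|$ is a Borel function of $f$. By \eqref{eq:eikonal}, so is $|x|^{\alpha+\beta}$, and hence $|x|=\Phi(f(x))$ almost everywhere for some $\Phi$. The coarea formula shows that, for almost every $t>0$, the perimeter of $\{f>t\}$ in $\R^k\setminus\{0\}$ is carried by the sphere of radius $\Phi(t)$. The punctured inside and the outside of this sphere are connected, and $\{f>t\}$ has finite measure. So this set is a centred ball, up to a null set, and again $f=f^*$.

\medskip
\textbf{3.} Now $\eta=F(s)^{-1/b}$ is a nondecreasing, locally absolutely continuous function of $s$, and \eqref{eq:eikonal} says that $\mathrm d\eta/\mathrm ds=1$. Hence $\eta=\lambda+s$ with $\lambda\geq0$. The value $\lambda=0$ is excluded, since $\int_0^1s^{m-1-\kappa}\dd s=\infty$ while $M(u)$ is finite. Thus $u=U_\lambda$.

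Finally, if $u\neq0$ is an extremal function of arbitrary sign, then $|u|$ is of the form \eqref{eq:extremal}. The function $u/|u|$ is weakly differentiable on the connected set $(\R^k\setminus\{0\})\times\R^d$ and takes the values $\pm1$, so it is constant. This completes the proof of Theorem \ref{th:GN}. \qed

\subsection{Traces with mixed norms}

We prove Theorem \ref{th:mixed}. Set $a=p(q-1)/(q-p)>p$, so that $q$ and $b$ agree with \eqref{eq:param}. Then
\[
bq=d\sigma',\qquad\tp=\frac p\sigma,\qquad\tq=\frac q\sigma,\qquad a-d=b(\tq-1)>0 .
\]
Proposition \ref{pr:slice} thus applies to $w=|u(t,\cdot)|$ and $v=|\partial_tu(t,\cdot)|$. The function $B(t)$ is $C^1$, has compact support, and satisfies $|B'|\leq J$. As in \eqref{eq:gradient_bound}, for $\eps>0$,
\[
\Big|\frac{\mathrm d}{\mathrm dt}\Big(\frac BI+\eps\Big)^{\sigma/q}\Big|\leq b\,(b^pI)^{-\sigma/p}\,\|\nabla_{t,y}u(t,\cdot)\|_{L^p(\R^d)}^\sigma .
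\]
Integrating in $t$ and letting $\eps\to0$ gives \eqref{eq:mixed}.

For $u(t,y)=h_{1+t}(y)$, the function $B$ decreases to $0$ and there is equality in \eqref{eq:slice} for every $t$, hence in \eqref{eq:mixed}. Mollifying the compactly supported functions $(u-\eps)_+$ shows that the constant is sharp. \qed

\appendix

\section{Admissibility}\label{se:adm}

\subsection{Integration by parts}

For a convex function $\varphi$, we denote by $\Delta_A\varphi$ and $\Delta_S\varphi$ the absolutely continuous and singular parts of its distributional Laplacian.

\begin{lemm}\label{le:ibp}
Let $\varphi:\R^d\to\R\cup\{+\infty\}$ be convex, and let $O\neq\emptyset$ be the interior of its domain. Let $g\in W^{1,1}(\R^d)$ be nonnegative and vanish almost everywhere outside $O$, with $|\nabla g||\nabla\varphi|\in L^1(O)$. Then
\[
\int_Og\,\Delta_A\varphi\leq-\int_O\nabla g\cdot\nabla\varphi .
\]
If equality holds and $g$ is locally bounded away from zero in $O$, then the Hessian of $\varphi$ has no singular part in $O$.
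\end{lemm}

\begin{proof}
Consider the infimal convolutions $\varphi_j(y)=\inf_z\{\varphi(z)+j|y-z|\}$. For large $j$, they are finite, convex and $j$-Lipschitz. If $\varphi$ has a subgradient of norm at most $j$ at $y$, then $\varphi_j(y)=\varphi(y)$, and this vector is a subgradient of $\varphi_j$ at $y$. Hence $|\nabla\varphi_j|\leq|\nabla\varphi|$ almost everywhere in $O$, and $\varphi_j=\varphi$ on any given compact subset of $O$ for large $j$.

Fix open sets $O''\subset O'\Subset O$, and $c\geq0$ such that $g\geq c$ near $\overline{O''}$. By cutting off and mollifying, we find nonnegative $g_i\in C_c^\infty(\R^d)$ converging to $g$ in $W^{1,1}$ and almost everywhere, with $g_i\geq c$ on $O''$. Since $\Delta\varphi_j$ is a nonnegative measure, for large $j$,
\[
\int_{O'}g_i\,\Delta_A\varphi+c\,\Delta_S\varphi(O'')\leq-\int\nabla g_i\cdot\nabla\varphi_j .
\]
Let $i\to\infty$ by Fatou's lemma, then $j\to\infty$ by dominated convergence, noting that $\nabla g=0$ almost everywhere outside $O$. Finally let $O'$ increase to $O$. We obtain
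\[
\int_Og\,\Delta_A\varphi+c\,\Delta_S\varphi(O'')\leq-\int_O\nabla g\cdot\nabla\varphi .
\]
Both assertions follow, since the singular part of the Hessian is a nonnegative matrix-valued measure with trace $\Delta_S\varphi$.
\end{proof}

\subsection{Differentiating the norm of a slice}

From now on, the notation is that of Proposition \ref{pr:reduction}.

\begin{lemm}\label{le:regularity}
The function $f$ belongs to $W^{1,1}_{\rm loc}(\R^k\setminus\{0\})$. Its gradient vanishes on $\{f=0\}$ and is given by \eqref{eq:gradient} on $\{f>0\}$.
\end{lemm}

\begin{proof}
Let $u_j=\min(u,j)$, and let $A\subset\R^k\setminus\{0\}$ be compact. As $u_j^r\leq j^{r-q}u^q$, H\"older's inequality shows that $u_j^q$ and $\nabla_x(u_j^q)$ are integrable on $A\times\R^d$. Therefore $B_j=\int u_j^q\dd y$ belongs to $W^{1,1}_{\rm loc}(\R^k\setminus\{0\})$, with
\[
\nabla B_j=q\int_{\{u<j\}}u^{q-1}\nabla_xu\dd y .
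\]
Let $f_{j,\eps}=(B_j/I+\eps)^{1/\tq}$. Proposition \ref{pr:slice}, applied to the slices of $u_j$, gives
\[
|\nabla f_{j,\eps}|\leq b|x|^\alpha\Big(\frac1{b^pI\,|x|^{\alpha p}}\int|\nabla_\alpha u|^p\dd y\Big)^{1/\tp}.
\]
The right-hand side is integrable on $A$, because $\tp>1$. For almost every $x$, the slice $u(x,\cdot)$ is in $L^r$, so that $u^{q-1}\nabla_xu$ is integrable in $y$. Hence, as $j\to\infty$ and then $\eps\to0$, the functions $f_{j,\eps}$ converge almost everywhere to $f$, and their gradients converge to the announced expression. Both convergences are dominated on $A$.
\end{proof}

\subsection{Symmetrization}

If $A$ has locally finite perimeter in $\R^k\setminus\{0\}$, let $P(A)$ be the integral of $|x|^\beta$ over its reduced boundary $\partial^*A$. Let $\mathcal I(z)$ be the value of $P$ on the centred ball of measure $z$. We first note that
\begin{equation}\label{eq:iso}
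P(A)\geq\mathcal I(|A|)\qquad\text{whenever }|A|<\infty .
\end{equation}
By smooth approximation, Theorem \ref{th:iso} applies to $A\cap\{\eps<|x|<R\}$. The inner sphere contributes at most $C\eps^{k-1+\beta}$. For the outer one, we apply the divergence theorem to $x/|x|^k$ on $A\cap\{R<|x|<R'\}$, and let $R'\to\infty$ along a sequence for which $\mathcal H^{k-1}(A\cap\{|x|=R'\})\to0$. This gives, for almost every $R$,
\[
R^\beta\,\mathcal H^{k-1}(A\cap\{|x|=R\})\leq\int_{\partial^*A\cap\{|x|>R\}}|x|^\beta\dd\mathcal H^{k-1}.
\]
If $P(A)$ is finite, the right-hand side tends to $0$ as $R\to\infty$, and \eqref{eq:iso} follows.

The next lemma is the usual P\'olya-Szeg\H{o} argument. We include it for the sake of the equality case.

\begin{lemm}\label{le:PS}
Let $g\in W^{1,1}_{\rm loc}(\R^k\setminus\{0\})$ be nonnegative. Assume that $\mu(t)=|\{g>t\}|$ is finite for all $t>0$, and that $\mathcal G=|x|^\beta|\nabla g|$ belongs to $L^\tp(\R^k)$. Then $g^*$ is a locally absolutely continuous function of $|x|>0$, and
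\[
\int|x|^{\beta\tp}|\nabla g^*|^\tp\leq\int\mathcal G^\tp .
\]
If equality holds, and if $g>0$ and $\nabla g\neq0$ almost everywhere, then $\mathcal G$ is almost everywhere equal to a Borel function of $g$.
\end{lemm}

\begin{proof}
Let $\phi(z)=\inf\{t>0:\mu(t)\leq z\}$, so that $g^*$ takes the value $\phi(z)$ on the boundary of the centred ball of measure $z$. Let $\mathcal E(z)=\int_{\{g>\phi(z)\}}\mathcal G^\tp$. For $0<z_1<z_2$, the set $A=\{\phi(z_2)<g<\phi(z_1)\}$ has measure at most $z_2-z_1$, and $\mu(t)\geq z_1$ for $t<\phi(z_1)$. By \eqref{eq:iso}, the coarea formula and H\"older's inequality,
\[
\mathcal I(z_1)\big(\phi(z_1)-\phi(z_2)\big)\leq\int_A\mathcal G\leq\big(\mathcal E(z_2)-\mathcal E(z_1)\big)^{1/\tp}(z_2-z_1)^{1-1/\tp}.
\]
Summing over disjoint intervals, we see that $\phi$ is locally absolutely continuous. Moreover, $G=\mathcal I|\phi'|$ satisfies $G^\tp\leq\mathcal E'$ almost everywhere. Hence
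\[
\int|x|^{\beta\tp}|\nabla g^*|^\tp=\int_0^\infty G^\tp\leq\int\mathcal G^\tp .
\]

Under the additional hypotheses, the level sets of $g$ are null. Then $\mu(\phi(z))=z$, and $\mu\circ g$ pushes the Lebesgue measure of $\R^k$ onto that of $(0,\infty)$. Using \eqref{eq:iso} and the coarea formula again,
\[
\int_0^\infty G^\tp=\int_0^{\operatorname{ess\,sup}g}G(\mu(t))^{\tp-1}\,\mathcal I(\mu(t))\dd t\leq\int G(\mu\circ g)^{\tp-1}\,\mathcal G\leq\|G\|_{L^\tp}^{\tp-1}\|\mathcal G\|_{L^\tp}.
\]
The two ends are equal. Equality in H\"older's inequality gives $\mathcal G=G(\mu\circ g)$.
\end{proof}

\begin{lemm}\label{le:finite}
For every $t>0$, the set $\{f>t\}$ has finite measure.
\end{lemm}

\begin{proof}
If $a>N$, this follows from $V(u)<\infty$. Let $a=N$. Then \eqref{eq:same} gives $\tp<m+1$ and $m+1-\tp=m\tp/\tq$, that is,
\[
k+\beta\tp-\tp=(k+\ell)\,\tp/\tq .
\]
Let $\chi_R$ be a cutoff function equal to $1$ on $\{|x|\leq R\}$ and to $0$ on $\{|x|\geq2R\}$, with $|\nabla\chi_R|\leq2/R$. By H\"older's inequality and the last identity,
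\[
\int|x|^{\beta\tp}|\nabla\chi_R|^\tp f^\tp\leq C\Big(\int|x|^\ell f^\tq\Big)^{\tp/\tq},
\]
with $C$ independent of $R$. Write $(\chi_Rf)^*(x)=F_R(s)$. By \eqref{eq:reduction}, Lemma \ref{le:PS} and \eqref{eq:polar}, the integrals $\int s^m|F_R'|^\tp$ are bounded uniformly in $R$. Since $\tp<m+1$, H\"older's inequality gives
\[
F_R(s)\leq\int_s^\infty|F_R'|\leq Cs^{-(m+1-\tp)/\tp}.
\]
So the measure of $\{\chi_Rf>t\}$ is bounded independently of $R$, and we let $R\to\infty$.
\end{proof}

\end{document}
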